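\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[a4paper,textwidth=15cm,textheight=24cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{^{-1}}
\newcommand{\ab}{^{\mathrm{ab}}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title{Quotients of Baumslag-Solitar groups via determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Levitt determined the pairs $(m,n)$ for which $BS(m,n)$ maps onto a given
generalized Baumslag-Solitar group. We give a short, self-contained proof of
his theorem. Both implications are read off from a single module, which is
cyclic and has a square presentation matrix.
\end{abstract}

\section{Introduction and statement of results}

For non-zero integers $m,n$, let
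$BS(m,n)=\langle a,t\mid ta^mt\m=a^n\rangle$. A generalized Baumslag-Solitar
(GBS) group is the fundamental group $G$ of a finite graph of infinite cyclic
groups. It is encoded by a graph $\Gamma$ with a non-zero integer, or label, at
each end of each edge. We take $\Gamma$ to be \emph{minimal}: the label at a
vertex of valence one is never $\pm1$.

Only 2-generated groups can be quotients of $BS(m,n)$. For a non-cyclic
2-generated $G$, the graph $\Gamma$ has one of the shapes in
Figure~\ref{shapes} (see \cite[Section 2.2]{Le}): a segment with $k\ge1$ edges,
or a lollipop made of an arc with $k\ge0$ edges and a circle with $\ell\ge1$
edges. A circle is thus a lollipop with $k=0$. Set
\[
Q=q_0\cdots q_{k-1},\qquad R=r_1\cdots r_k,\qquad
X=x_0\cdots x_{\ell-1},\qquad Y=y_1\cdots y_\ell,
\]
empty products being $1$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[font=\small,scale=.9]
\draw (0,0)--(1.8,0); \draw[dashed] (1.8,0)--(2.8,0); \draw (2.8,0)--(4.6,0);
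\foreach \x in {0,1.8,2.8,4.6} \fill (\x,0) circle (2pt);
\node[below] at (0,-.05) {$a_0$};   \node[below] at (1.8,-.05) {$a_1$};
\node[below] at (2.8,-.05) {$a_{k-1}$}; \node[below] at (4.6,-.05) {$a_k$};
\node[above] at (.35,0) {$q_0$};    \node[above] at (1.45,0) {$r_1$};
\node[above] at (3.3,0) {$q_{k-1}$}; \node[above] at (4.3,0) {$r_k$};
\begin{scope}[xshift=6.5cm]
\draw (0,0)--(1,0); \draw[dashed] (1,0)--(2,0); \draw (2,0)--(3.4,0);
\draw (4.9,1.5) arc (90:270:1.5); \draw[dashed] (4.9,-1.5) arc (-90:90:1.5);
\foreach \p in {(0,0),(3.4,0),(4.9,1.5),(4.9,-1.5)} \fill \p circle (2pt);
\node[below] at (0,-.05) {$a_0$};   \node[right] at (3.45,0) {$a_k=b_0$};
\node[above] at (4.9,-1.45) {$b_1$}; \node[below] at (4.9,1.45) {$b_{\ell-1}$};
\node[above] at (.35,0) {$q_0$};    \node[above] at (2.7,0) {$r_k$};
\node at (3.2,-.65) {$x_0$};        \node at (3.25,.75) {$y_\ell$};
\node at (4.3,-1.7) {$y_1$};        \node at (4.2,1.7) {$x_{\ell-1}$};
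\end{scope}
\end{tikzpicture}
\caption{a segment and a lollipop, with their labels and vertex generators}
\label{shapes}
\end{figure}

We prove the following result, which is Theorem 1.1 (also Theorem 4.1) of
\cite{Le}.

\begin{thm}[Levitt]\label{main}
Suppose that the group $G$ of a minimal segment or lollipop $\Gamma$ is
2-generated and is not the Klein bottle group $K$. An epimorphism
$BS(m,n)\twoheadrightarrow G$ exists exactly when:
\begin{itemize}
\item for a segment, $m=n$ and at least one of $Q,R$ divides $m$;
\item for a lollipop or a circle, $(m,n)=(dQX,dQY)$ or $(m,n)=(dQY,dQX)$ for
some integer $d$.
\end{itemize}
\end{thm}

Theorem 4.1 of \cite{Le} assumes that $\Gamma$ is reduced, which is stronger
than minimal. Minimality cannot be dropped: the segment group
$\langle a_0,a_1,a_2\mid a_0=a_1^5,\ a_1^2=a_2^3\rangle$ is a quotient of
$BS(3,3)$, although $Q=2$ and $R=15$.

The proof in \cite{Le}, the only earlier one we know of, relies on the theory
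of plateaux and the rank formula of \cite{Le2}, the latter obtained with
Dunwoody's folding sequences. These supply generators for $G$, and coprimality
relations among the labels and the exponent of an elliptic generator. The ratio
$m/n$ is found with the modular homomorphism. Divisibility is then checked one
prime at a time, by computing the stabilizer of a carefully chosen segment in
the Bass-Serre tree. Circles, other lollipops, and Baumslag-Solitar targets each
need their own argument.

We use none of these tools. For a lollipop, our proof rests on the observation
that the Alexander module of $G$ has a square presentation matrix with
determinant
\[
Q(Xz-Y)\in\Z[z,z\m].
\]
If $G=\langle s,u\rangle$ with $s$ elliptic, then $s$ generates this module. A
relation $us^mu\m=s^n$ therefore makes $mz^{\pm1}-n$ a multiple of $Q(Xz-Y)$,
and this is precisely the condition in the theorem. The same module gives the
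converse, because generation by vertex elements can be tested after
abelianizing (Lemma~\ref{gen}). For a segment, a finite abelian group of order
$|Q|$ replaces the Alexander module.

Several ingredients come from earlier work. Obstructing epimorphisms by
Alexander polynomials is classical in knot theory (see \cite{Ki}), and
Lemma~\ref{fit} is a special case of the invariance of Fitting ideals
\cite{Fi}. Lemma~\ref{ell} is known: we follow the length reduction of
\cite{CV,Co} and the ping-pong argument of \cite[Lemma 2.6]{CM}. The
invariant axis in Lemma~\ref{axis} and the use of free products of finite groups
as quotients both appear in \cite{Le}. Lemma~\ref{gen} takes the place of
\cite[Proposition 3.9]{Le2}, whose proof also considers the intersections of a
subgroup with the vertex groups. We prove all these lemmas, and assume only
basic Bass-Serre theory \cite{Se} and linear algebra.

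Section~\ref{prel} fixes presentations and provides elliptic generators.
Section~\ref{alg} contains the two algebraic lemmas, and Section~\ref{proof} the
proof of Theorem~\ref{main}. The other results of \cite{Le}, on
epi-equivalence and on subgroups, are not treated here.

\section{Preliminaries}\label{prel}

\subsection{Presentations and trees}

From now on $G$ and $\Gamma$ are as in Theorem~\ref{main}. The group of a
segment has generators $a_0,\dots,a_k$ and relations
\begin{equation}\label{arc}
a_i^{q_i}=a_{i+1}^{r_{i+1}}\qquad(0\le i<k).
\end{equation}
For a lollipop, write $b_0=a_k$, and add generators
$b_1,\dots,b_{\ell-1},\tau$ and relations
\begin{equation}\label{circ}
b_j^{x_j}=b_{j+1}^{y_{j+1}}\quad(0\le j<\ell-1),\qquad
\tau b_{\ell-1}^{x_{\ell-1}}\tau\m=b_0^{y_\ell}.
\end{equation}
The $a_i$ and $b_j$ are the \emph{vertex generators}; they have infinite order.
Chaining the relations \eqref{arc} gives
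\begin{equation}\label{chain}
a_i^{q_i\cdots q_{k-1}}=a_k^{r_{i+1}\cdots r_k},
\qquad\text{in particular}\qquad a_0^Q=a_k^R.
\end{equation}
Note that $BS(m,n)$ maps onto $G$ if and only if $G$ has a generating pair
$(s,u)$ such that
\begin{equation}\label{bs}
us^mu\m=s^n.
\end{equation}

The group $G$ acts on its Bass-Serre tree $T$ with quotient $\Gamma$ and
infinite cyclic vertex stabilizers. The valence of a vertex of $T$ is the sum of
the absolute values of the labels at its image in $\Gamma$, so it is at least 2
by minimality. An element is \emph{elliptic} if it fixes a vertex, that is, if
it is conjugate to a power of a vertex generator. Any other element $g$ is
\emph{hyperbolic}: it translates along a line $L_g$, its axis, by an integer
$\|g\|=\min_x d(x,gx)>0$. Non-trivial powers of $g$ have the same axis.

\subsection{Elliptic generators}

\begin{lem}\label{ell}
$G$ has a generating pair $(s,u)$ in which $s$ is elliptic.
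\end{lem}

\begin{proof}
Suppose not. Take a generating pair with $\|s\|+\|u\|$ minimal and
$\|s\|\le\|u\|$. Let $\pi_s,\pi_u$ be the nearest-point projections onto the
axes, and put $I=\pi_s(L_u)$, $J=\pi_u(L_s)$. Either $I=J=L_s\cap L_u$, or the
axes are disjoint and $I,J$ are points.

If $I$ has length at least $\|s\|$, invert $s$ if necessary so that $s$ and $u$
translate in the same direction along $I$, and pick $x$ with $[x,sx]\subset I$.
Then $d(x,s\m ux)=d(sx,ux)=\|u\|-\|s\|$, and the pair $(s,s\m u)$ contradicts
minimality. So $I$ and $J$ are shorter than both $\|s\|$ and $\|u\|$.

Let $U=\pi_s\m(L_s\setminus I)$ and $V=\pi_u\m(L_u\setminus J)$. If $x\in U$,
the segment $[x,\pi_s(x)]$ misses $L_u$, so $\pi_u(x)=\pi_u(\pi_s(x))\in J$.
Thus $U\cap V=\emptyset$. For $j\ne0$ we have $s^jI\cap I=\emptyset$, so $s^j$
maps the complement of $U$ into $U$. Likewise $u^j$ maps the complement of $V$
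into $V$. A vertex of $I$ lies outside $U\cup V$, and every non-empty reduced
word in $s,u$ moves it into $U\cup V$. Its stabilizer is therefore trivial, a
contradiction.
\end{proof}

\begin{lem}\label{axis}
If a generating pair $(s,u)$ satisfies \eqref{bs} and $s$ is hyperbolic, then
$\Gamma$ is a circle with $X=Y=\pm1$, and $m=n$.
\end{lem}

\begin{proof}
By \eqref{bs}, the line $L_s$ is invariant under $u$, hence under $G$. The tree
$T$ lies in a bounded neighbourhood of this line and has no vertex of valence
one, so $T=L_s$. Hence $\Gamma$ is either a segment with labels $\pm2$ at its
two ends and $\pm1$ elsewhere, or a circle with all labels $\pm1$. The segment
gives $G\simeq K$, and so does the circle when $X=-Y$. In the remaining case
$G\simeq\Z^2$, where \eqref{bs} forces $m=n$.
\end{proof}

\section{Generators and determinants}\label{alg}

\begin{lem}\label{gen}
Let $N$ be the fundamental group of a tree of abelian groups (the tree may be
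infinite). Let $H\subset N$ be a subgroup generated by elements of the vertex
groups $N_v$. If $H$ maps onto $N\ab$, then $H=N$.
\end{lem}

\begin{proof}
View vertex and edge groups as subgroups of $N$, and put
$D_v=N_v/(H\cap N_v)$, $D_e=N_e/(H\cap N_e)$. When $v$ is an endpoint of $e$,
the natural map $D_e\to D_v$ is injective. Orient the edges, and let
\[
\partial:\bigoplus_eD_e\longrightarrow\bigoplus_vD_v
\]
be given on $D_e$ by the difference of its two injections. The maps
$N_v\to D_v$ induce an epimorphism from $N$ to the abelian group
$\coker\partial$, and it kills $H$. Since $H$ maps onto $N\ab$, it follows that
$\partial$ is onto.

The support of a non-zero $c\in\bigoplus_e D_e$ is a finite non-empty forest. It
has at least two vertices of valence one, and $\partial c$ is non-zero at each
of them. So no non-zero element of a single $D_v$ is in the image of $\partial$.
Hence all $D_v$ vanish, and $H$ contains every $N_v$.
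\end{proof}

\begin{lem}\label{fit}
Let $P$ be a square matrix over a commutative ring. If the class of a column
vector $c$ generates $\coker P$ and is annihilated by $\lambda$, then $\det P$
divides $\lambda$.
\end{lem}

\begin{proof}
The matrix $(P\mid c)$ is surjective, so it has a right inverse, and its maximal
minors generate the unit ideal by the Cauchy-Binet formula. Up to sign, these
minors are $\det P$ and the $\det P_i$, where $P_i$ is $P$ with its $i$-th
column replaced by $c$. Writing $\lambda c=Py$, we get
$\lambda\det P_i=y_i\det P$. So $\det P$ divides the product of $\lambda$ with
each minor, and hence divides $\lambda$.
\end{proof}

\section{Epimorphisms from $BS(m,n)$}\label{proof}

We now prove Theorem~\ref{main}. In each case we first show that an elliptic
generator generates a certain module, and then deduce both implications.

\subsection{The case of a segment}

Let $A=G\ab/\langle a_k\rangle$. On the generators $a_0,\dots,a_{k-1}$, the
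relations \eqref{arc} give a triangular matrix with diagonal
$q_0,\dots,q_{k-1}$. Thus $A$ has order $|Q|$. Define an epimorphism
\[
\rho:G\twoheadrightarrow A*\Z/r_k\Z
\]
by sending $a_i$ to its class in $A$ for $i<k$, and $a_k$ to a generator of the
second factor. This respects \eqref{arc}, both sides of the last relation being
killed. By minimality, the two factors are non-trivial.

\begin{lem}\label{seg}
Let $(s,u)$ be a generating pair with $s$ elliptic. After conjugating the pair,
and possibly reversing the segment (which exchanges $Q$ and $R$), $s$ is a power
of $a_0$ and $\rho(s)$ generates $A$.
\end{lem}

\begin{proof}
Any quotient of $G$ in which $s$ dies is cyclic, whereas a free product of two
non-trivial groups is not. Conjugate so that $s\in\langle a_i\rangle$. Killing
$a_1,\dots,a_{k-1}$ yields $\Z/q_0\Z*\Z/r_k\Z$, so $i$ is $0$ or $k$, and by
symmetry we may take $i=0$. Then $s$ dies in
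$(A/\langle\rho(s)\rangle)*\Z/r_k\Z$, so the first factor is trivial.
\end{proof}

$\bullet$ \emph{Sufficiency.} By Lemmas \ref{ell} and \ref{seg}, the subgroup
$\langle a_0,a_k\rangle$ maps onto $G\ab$. It equals $G$ by Lemma~\ref{gen}. In
particular, $a_0^Q=a_k^R$ is central. So \eqref{bs} holds with $n=m$ for the
generating pair $(a_0,a_k)$ if $Q$ divides $m$, and for $(a_k,a_0)$ if $R$
divides $m$.

\smallskip
$\bullet$ \emph{Necessity.} Let $(s,u)$ be a generating pair satisfying
\eqref{bs}. By Lemma~\ref{axis}, $s$ is elliptic, and we normalize it as in
Lemma~\ref{seg}. It is a non-trivial power of $a_0$, so $s^Q$ is central and of
infinite order. From $s^{Qn}=us^{Qm}u\m=s^{Qm}$ we get $m=n$. Now $s^m$ commutes
with $u$, so it is central, and $\rho(s)^m=1$ because a free product of two
non-trivial groups has trivial center. As $\rho(s)$ has order $|Q|$, we conclude
that $Q$ divides $m$. If the segment was reversed, this says that $R$ divides
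$m$.

\subsection{The case of a lollipop or a circle}

Let $\varphi:G\to\Z$ send $\tau$ to $1$ and the vertex generators to $0$, and
let $N=\ker\varphi$. Rewriting the presentation of $G$ with the transversal
$\{\tau^i\}$, we see that $N$ is generated by the elements $\tau^ig\tau^{-i}$,
for $i\in\Z$ and $g$ a vertex generator, subject to the conjugates of
\eqref{arc} and \eqref{circ} by powers of $\tau$. In other words, $N$ is the
fundamental group of a tree of groups, the tree being the universal cover of
$\Gamma$, with vertex groups $\langle\tau^ig\tau^{-i}\rangle$.

The \emph{Alexander module} is $M=N\ab$, viewed as a module over $\Z[z,z\m]$
with $z$ acting as conjugation by $\tau$. It has the $k+\ell$ generators
$a_0,\dots,a_{k-1},b_0,\dots,b_{\ell-1}$ and the $k+\ell$ relators
\[
q_ia_i-r_{i+1}a_{i+1}\ \ (0\le i<k),\qquad
x_jb_j-y_{j+1}b_{j+1}\ \ (0\le j<\ell-1),\qquad
zx_{\ell-1}b_{\ell-1}-y_\ell b_0,
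\]
where $a_k=b_0$. The matrix $P$ having these relators as columns is block
triangular. The block of the arc is triangular, with determinant $Q$. In the
determinant of the block of the circle, the diagonal contributes $Xz$, and the
only other term, that of the $\ell$-cycle, is $(-1)^{\ell-1}(-1)^\ell Y=-Y$.
(If $\ell=1$, this block is the single entry $Xz-Y$.) Therefore
\begin{equation}\label{det}
M=\coker P,\qquad \det P=Q(Xz-Y).
\end{equation}

\begin{lem}\label{lol}
Let $(s,u)$ be a generating pair with $s$ elliptic. Then $s\in N$, conjugation
by $u$ acts on $M$ as $z$ or $z\m$, and the class of $s$ generates the module
$M$.
\end{lem}

\begin{proof}
We have $\varphi(s)=0$, so $\varphi(u)=\pm1$ and $u\in\tau^{\pm1}N$. The
elements of $N$ are the words in $s,u$ with exponent sum zero in $u$, so the
conjugates $u^isu^{-i}$ generate $N$.
\end{proof}

$\bullet$ \emph{Sufficiency.} By Lemma~\ref{ell} there is a generating pair
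$(s,u)$ with $s$ a power of some vertex generator $g$. By Lemma~\ref{lol}, the
class of $g$ generates $M$. This means that the subgroup generated by the
elements $\tau^ig\tau^{-i}$ maps onto $N\ab$, so it equals $N$ by
Lemma~\ref{gen}. Hence $G=\langle g,\tau\rangle$.

To find a relation between $g$ and $\tau$, extend the sequence $(b_j)$ by
$b_{j+\ell}=\tau\m b_j\tau$, and extend the labels $x_j,y_j$ with period $\ell$.
Then \eqref{circ} says that $b_j^{x_j}=b_{j+1}^{y_{j+1}}$ for all $j$. Chaining
$\ell$ consecutive relations gives $b_j^X=b_{j+\ell}^Y$, that is,
$\tau b_j^X\tau\m=b_j^Y$. By \eqref{chain}, $g^Q$ is a power of some $b_j$, so
\[
\tau g^{QX}\tau\m=g^{QY}.
\]
Thus $(g,\tau)$ satisfies \eqref{bs} when $(m,n)=(dQX,dQY)$, and $(g,\tau\m)$
does when $(m,n)=(dQY,dQX)$.

\smallskip
$\bullet$ \emph{Necessity.} Let $(s,u)$ be a generating pair satisfying
\eqref{bs}. If $s$ is hyperbolic, Lemma~\ref{axis} gives $QX=QY=\pm1$ and $m=n$,
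as required. If $s$ is elliptic, its class generates $M$ by Lemma~\ref{lol}, and
\eqref{bs} shows that this class is annihilated by $mz-n$ or by $mz\m-n$. By
Lemma~\ref{fit} and \eqref{det}, the polynomial $Q(Xz-Y)$ divides $mz-n$ or
$nz-m$ in $\Z[z,z\m]$. Comparing the terms of highest and of lowest degree shows
that the quotient is an integer $d$. So $(m,n)$ or $(n,m)$ equals $(dQX,dQY)$.

\medskip
Theorem~\ref{main} is proved. \qed

\end{document}
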